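\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{conclusion}{Conclusion}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{Vakonomic and nonholonomic dynamics for general constraints:\\ a finite criterion, its limits, and the generic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

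\begin{document}
\maketitle

\begin{abstract}
We determine when nonholonomic trajectories are vakonomic for a Lagrangian system with $k$ constraints, linear or not, and without any group action. For analytic systems with a regular Lagrangian, all nonholonomic trajectories are vakonomic if and only if an explicit linear system in $k$ unknowns, obtained by $k$ differentiations, is solvable at every state. The number of differentiations is optimal. For smooth systems with an equiregular bracket-generating distribution, the criterion remains valid if $k\le2$, whereas for $k=3$ no local criterion exists. We also find all common trajectories for a generic potential. In particular, for every proper bracket-generating distribution on a compact manifold, an open and dense set of metrics in each conformal class has no length-minimizing arc of a nonholonomic geodesic.
\end{abstract}

\section{Introduction}

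\paragraph{State of research.}
A Lagrangian $L:\T Q\to\R$ and a constraint submanifold $C\subset\T Q$ give rise to two families of curves. The \emph{nonholonomic} trajectories obey the principle of d'Alembert and Chetaev, while the \emph{vakonomic} ones are stationary for the action under variations tangent to $C$. Keeping the labels of \cite{JR}, we ask:
\begin{gather}
\text{\textbf{When are all nonholonomic trajectories of a system vakonomic?}}\tag{Q1}\label{Q1}\\
\text{\textbf{Which individual nonholonomic trajectories are vakonomic?}}\tag{Q2}\label{Q2}
\end{gather}
The classical answer of Rumiantsev \cite{Ru} presupposes that the vakonomic multiplier is known. Among later contributions, the following are the closest to ours.
\begin{itemize}
\item J\'o\'zwikowski and Respondek \cite[Thm.~4.8]{JR} answer \eqref{Q2} when $C$ is a horizontal distribution, not necessarily invariant, on a principal bundle. Their criterion is an integral identity, to be checked on an infinite-dimensional space of variations along a known trajectory. They settle \eqref{Q1} in several examples.

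\item Cort\'es, de Le\'on, Mart\'{\i}n de Diego and Mart\'{\i}nez \cite{CLMM} compare the two dynamics by a constraint algorithm. Lewis \cite{Le} treats linear constraints and Lagrangians of the form kinetic minus potential energy. He reduces \eqref{Q1} to the existence of an invariant affine subbundle variety, for analytic systems with a complete flow and for smooth systems satisfying a constant rank hypothesis. Lewis and Shaltut \cite{LS} give iterative formulae for this variety.

\item Crampin and Mestdag \cite{CM} work with multipliers that are functions of the state. Belrhazi and Mestdag \cite{BM} ask when the nonholonomic geodesics are geodesics of another Riemannian metric with the same restriction to the constraints. Either structure gives a positive answer to \eqref{Q1}. It is pointed out in \cite[Sec.~1]{JR} that the precise relation of the first one to \eqref{Q1} is unclear.

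\item In the opposite direction, Vershik and Faddeev showed that on a generic sub-Riemannian manifold almost all shortest curves differ from the straightest ones; see the account in \cite{Al}. Lemos \cite{Lem} studied the complete inequivalence of the two dynamics for a coin on an inclined plane, an example revisited in \cite{LS}.
\end{itemize}

\paragraph{Crucial ideas.}
From \cite{JR} we take the idea of splitting a variation into a virtual displacement and a transversal part. Along a single curve such a splitting exists for any constraint. It turns \eqref{Q2} into the question whether one function of time is a linear combination of $k$ others. We decide this by a Wronskian argument of the kind used by B\^ocher \cite{Bo} and, in control theory, by Silverman and Meadows \cite{SM}. The ranks involved may jump on $C$, but along each trajectory they are locally constant on a dense set of times. This is why no rank hypothesis is needed for analytic systems.

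For the generic case we regard a change of the potential as a control, and count the Taylor coefficients that it can move. Counting conditions in jet spaces is standard for singular curves of generic distributions \cite{CJT}. Here, however, the distribution is fixed and only one function varies.

\paragraph{Our results.}
In Section~\ref{sec:finite} we extend the main theorem of \cite{JR} to arbitrary manifolds and nonlinear constraints, and replace its integral identity by a finite rank condition (Theorem~\ref{thm:traj}). Theorem~\ref{thm:Q1} then answers \eqref{Q1} for regular analytic systems by a pointwise test of optimal order. No trajectory has to be computed.

Section~\ref{sec:smooth} concerns smooth systems with an equiregular bracket-generating distribution. In corank at most two, \eqref{Q1} is equivalent to our test and to the existence of the structures of \cite{CM} and \cite{BM} (Theorem~\ref{thm:two}). In corank three each of these equivalences fails (Theorem~\ref{thm:three}).

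In Section~\ref{sec:generic} we answer \eqref{Q2} for a generic potential (Theorem~\ref{thm:gen}). As a consequence, Theorem~\ref{thm:riem} strengthens the statement of Vershik and Faddeev: it applies to \emph{every} proper bracket-generating distribution and excludes \emph{every} arc. The examples that prove optimality are collected in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

All data are $C^\infty$ unless stated otherwise, and manifolds are second countable. A function of time is \emph{flat} at $t$ if its Taylor series at $t$ is zero. The constraint $C\subset\T Q$ is a submanifold of codimension $k\ge1$, given locally by $\Phi(q,v)=0$ with $\pa\Phi/\pa v$ of rank $k$. We put $m=\dim Q-k$. The space of \emph{virtual displacements} at $v\in C$ is $\Delta_v=\ker\pa\Phi/\pa v\subset\T_qQ$. If $C$ is a distribution $D$, then $\Delta_v=D_q$.

\paragraph{Admissible variations.}
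An \emph{admissible path} is a curve $\gamma=(q,\dot q):I\to C$, where $I=[t_0,t_1]$ is any compact interval. A vector field $\xi$ along $q(t)$ generates the variation $\delta_\xi\gamma=(q,\dot q,\xi,\dot\xi)$. If $\xi$ vanishes at the end-points, the first variation of the action is
$$\int_I\langle\EE_L,\xi\rangle\,\dd t,\qquad \EE_L=\frac{\pa L}{\pa q}-\frac{\dd}{\dd t}\frac{\pa L}{\pa v}.$$
As in \cite{JR}, $\gamma$ is \emph{nonholonomic} if this integral is zero for all such $\xi$ with values in $\Delta$. It is \emph{vakonomic} if the integral is zero for all such $\xi$ with $\delta_\xi\gamma$ tangent to $C$.

The vertical lift identifies $\T_qQ/\Delta_v$ with the normal space $\T_v\T Q/\T_vC$. Let $\ell(\xi)$ be the class of $\delta_\xi\gamma$ in this space. For a function $h(t)$ we have $\ell(h\xi)=h\ell(\xi)+\dot h\,(\xi\bmod\Delta)$. Choose a frame $e_1,\dots,e_m,\bar e_1,\dots,\bar e_k$ along $q(t)$ in which the $e_i$ span $\Delta$, and write $\xi=Y^ie_i+b^\alpha\bar e_\alpha$. Then
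\begin{equation}\label{eq:lin}
\ell(\xi)=\dot b+\B b+\RR Y,
\end{equation}
where the $k\times k$ matrix $\B$ has columns $\ell(\bar e_\alpha)$ and the $k\times m$ matrix $\RR$ has columns $\ell(e_i)$.

Suppose that $C=D$ and that the frame consists of local vector fields on $Q$. Let $\omega^\alpha\in\Ann D$ be dual to the $\bar e_\alpha$, and write $\dot q=u^ie_i$. The variation of $\omega^\alpha(\dot q)$ equals $\frac{\dd}{\dd t}\omega^\alpha(\xi)+\dd\omega^\alpha(\xi,\dot q)$, so
\begin{equation}\label{eq:brackets}
\B^\alpha_\beta=u^i\omega^\alpha([e_i,\bar e_\beta]),\qquad \RR^\alpha_j=u^i\omega^\alpha([e_i,e_j]).
\end{equation}

\paragraph{Multipliers.}
An admissible path is nonholonomic exactly when $\EE_L$ annihilates $\Delta$. Assume this, and define the row vector $f(t)$ by $\langle\EE_L,\xi\rangle=fb$. Up to sign, $f$ is the reaction force.

Take $\mu_0\in\R$ and a section $\mu(t)$ of $\Ann\Delta$ along $\gamma$, written as a row vector. Integrating $\mu_0fb+\mu\ell(\xi)$ by parts produces a covector field $\EE(\mu_0,\mu)$ which does not depend on the frame:
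\begin{equation}\label{eq:E}
\langle\EE(\mu_0,\mu),\xi\rangle=\mu\RR Y+(\mu_0f+\mu\B-\dot\mu)b.
\end{equation}
It is the Euler--Lagrange expression of $\mu_0L+\mu(t)\Phi$, when $\mu$ is expanded in the basis $\pa\Phi^\alpha/\pa v$. We call $\mu$ a \emph{multiplier} of $\gamma$ if $\EE(1,\mu)=0$. We shall use the fact that, for a function $\sigma$ on $\T Q$, the terms $\sigma\Phi$ and $\sigma(\gamma(t))\Phi$ have the same differential along $\gamma$, and hence the same Euler--Lagrange expression.

\paragraph{Regular Lagrangians.}
We call $L$ \emph{regular} if $\pa^2L/\pa v^2$ is non-degenerate on $\Delta_v$ for all $v\in C$. The differentiated constraint determines $\ddot q$ modulo $\Delta$, and regularity determines the rest. The nonholonomic trajectories are then the integral curves of a vector field $X$ on $C$, which is analytic if $C$ and $L$ are.

\section{A finite criterion}\label{sec:finite}

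\paragraph{The test.}
Along a nonholonomic trajectory define $k\times m$ matrices $\RR_j$ and rows $r_j$ by
\begin{equation}\label{eq:rec}
\RR_0=\RR,\quad r_0=0,\qquad \RR_{j+1}=\dot\RR_j+\B\RR_j,\quad r_{j+1}=\dot r_j+f\RR_j.
\end{equation}
By induction, every solution of
\begin{equation}\label{eq:ode}
\dot\mu=\mu\B+\mu_0f
\end{equation}
satisfies $(\mu\RR)^{(j)}=\mu\RR_j+\mu_0r_j$. For $N\le\infty$ and a fixed $t$, consider the linear equations
\begin{equation}\label{eq:test}
p\,\RR_j(t)+\mu_0r_j(t)=0\qquad\text{for all integers }0\le j\le N.
\end{equation}

\begin{definition}
Condition $(T_N)$ holds at $t$ if \eqref{eq:test} with $\mu_0=1$ has a solution $p\in\R^k$. We denote by $\rho_N(t)$ the rank of the matrix $(\RR_0\ \RR_1\ \cdots\ \RR_N)$ at $t$.
\end{definition}

A pair $(\mu_0,p)$ solves \eqref{eq:test} if and only if there is a section $\mu$ with $\mu(t)=p$ for which $\EE(\mu_0,\mu)$ has zero $N$-jet at $t$. Indeed, by \eqref{eq:E} any such section has the same $N$-jet as the solution of \eqref{eq:ode} through $p$. Thus $(T_N)$ and $\rho_N$ do not depend on the frame.

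\paragraph{The comparison problem for a trajectory.}
Let $M(t)$ and $\mu_*(t)$ solve $\dot M=M\B$ and $\dot\mu_*=\mu_*\B+f$, with $M(t_0)=\mathrm{Id}$ and $\mu_*(t_0)=0$. Put
$$F=M\RR,\qquad \varphi=\mu_*\RR,\qquad \widehat F=\begin{pmatrix}F\\ \varphi\end{pmatrix}.$$
The solutions of \eqref{eq:ode} with $\mu_0=1$ are $\mu=\mu_*+cM$ with $c\in\R^k$, and for them
\begin{equation}\label{eq:cF}
\mu\RR=\varphi+cF.
\end{equation}

\begin{thm}\label{thm:traj}
Let $\gamma$ be a nonholonomic trajectory of an arbitrary Lagrangian.
\begin{enumerate}[(a)]
\item $\gamma$ is vakonomic if and only if it has a multiplier, and this happens if and only if
$$\rank\int_I\widehat F\widehat F^{\top}\dd t=\rank\int_IFF^{\top}\dd t.$$
\item If $\gamma$ is vakonomic, then $(T_\infty)$ holds on $I$. If $(T_k)$ holds on $I$, then every subinterval of $I$ contains a subinterval on which $\gamma$ is vakonomic.
\item Suppose that $\rho_\infty$ is constant on $I$, which is automatic when $C$ and $\gamma$ are analytic. Then $\gamma$ is vakonomic if and only if $(T_k)$ holds at every $t\in I$.
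\end{enumerate}
\end{thm}

For the proof, let $K_N(t)$ be the space of those $c$ for which $cF$ has zero $N$-jet at $t$. Since $F^{(j)}=M\RR_j$, its dimension is $k-\rho_N(t)$. By \eqref{eq:cF}, condition $(T_N)$ says that $\varphi+cF$ has zero $N$-jet at $t$ for some $c$.

\begin{lem}\label{lem:W}
Let $1\le N<\infty$. Suppose that $\rho_{N-1}$ and $\rho_N$ are equal and constant on an interval $J$, and that $(T_N)$ holds on a dense subset of $J$. Then $K_N(t)$ is constant on $J$, and $\varphi+cF\equiv0$ on $J$ for some constant $c$.
\end{lem}
\begin{proof}
The spaces $K_{N-1}(t)=K_N(t)$ form a smooth subbundle of $J\times\R^k$. If $c(t)$ is a section of it, then differentiating $cF^{(j)}=0$ for $j<N$ gives $\dot cF^{(j)}=0$. The subbundle is thus closed under differentiation, so its fibre is a fixed subspace $K$.

The row spaces of $(F\ \dot F\ \cdots\ F^{(N)})$ also form a smooth subbundle. Hence $(T_N)$ holds on all of $J$, and there is a smooth $c(t)$ with $\varphi^{(j)}+c(t)F^{(j)}=0$ for $j\le N$. The same differentiation gives $\dot c\in K$. So $c(t)$ is constant modulo $K$. As $K$ annihilates $F$, any value of $c(t)$ is the required constant.
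\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traj}]
(a) Let $Y$ vanish at the end-points, and let $b$ solve $\ell(\xi)=0$ with $b(t_0)=0$. From \eqref{eq:lin},
$$\frac{\dd}{\dd t}(Mb)=-FY,\qquad \frac{\dd}{\dd t}(\mu_*b)=fb-\varphi Y.$$
Therefore $b(t_1)=0$ if and only if $\int_IFY\dd t=0$, and in that case the first variation $\int_Ifb\,\dd t$ equals $\int_I\varphi Y\dd t$. So $\gamma$ is vakonomic exactly when the functional $Y\mapsto\int\varphi Y$ vanishes on the common kernel of the $k$ components of $Y\mapsto\int FY$. This means that it is a linear combination of them, that is, $\varphi+cF\equiv0$ for some $c$. By \eqref{eq:cF}, this is the existence of a multiplier. It is also the stated rank condition, because the rank of a Gram matrix is the dimension of the span of the functions involved.

(b) The value of a multiplier at $t$ solves \eqref{eq:test} for all $j$. Conversely, assume $(T_k)$ on $I$. The functions $\rho_j$ are bounded, integer-valued and lower semicontinuous. Hence every subinterval contains an interval $J$ on which $\rho_0,\dots,\rho_k$ are constant. If $\rho_0=0$, then $\RR=0$ on $J$ and $\mu_*$ is a multiplier there. Otherwise $1\le\rho_0\le\dots\le\rho_k\le k$. Then $\rho_{N-1}=\rho_N$ for some $N\le k$, and Lemma~\ref{lem:W} applies.

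(c) Assume $(T_k)$ on $I$. By (b), $(T_\infty)$ holds on a dense set. Given $t\in I$, choose $N$ with $\rho_{N-1}(t)=\rho_\infty$. By semicontinuity, $\rho_{N-1}=\rho_N=\rho_\infty$ on a neighbourhood $J$ of $t$ in $I$. Lemma~\ref{lem:W} shows that $K_\infty=K_N$ is constant on $J$, and gives $c_J$ with $\varphi+c_JF=0$ on $J$. For every $s\in J$ we then have
$$\{c:\ \varphi+cF\text{ is flat at }s\}=c_J+K_\infty.$$
The set on the left is thus non-empty and locally constant in $s$, hence constant on $I$. Any of its elements gives a multiplier on all of $I$.

Finally, if $C$ and $\gamma$ are analytic, we can use analytic frames locally in $t$. Then $F$ is analytic and $K_\infty(t)=\{c:cF\equiv0\}$. So $\rho_\infty$ is locally constant, hence constant.
\end{proof}

\paragraph{The comparison problem for a system.}
Let $L$ be regular, and choose the frame locally as a function of $v\in C$. Since $\B$, $\RR$ and $f$ depend only on $\gamma$ and $\dot\gamma=X(\gamma)$, they become functions on $C$. The dot in \eqref{eq:rec} becomes differentiation along $X$, so $(T_N)$ is a condition on a point of $C$.

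For instance, let $q=(x,z)\in\R^m\times\R^k$ and let the constraints be $\dot z=\Psi(x,z,\dot x)$. Writing $\xi=(Y,\Psi_{\dot x}Y+b)$ we get
$$\B=-\Psi_z,\qquad \RR=X(\Psi_{\dot x})-\Psi_x-\Psi_z\Psi_{\dot x},\qquad f=L_z-X(L_{\dot z}).$$

\begin{thm}\label{thm:Q1}
Let $C$ and $L$ be analytic, with $L$ regular. All nonholonomic trajectories are vakonomic if and only if
\begin{equation}\label{eq:main}
\rank\begin{pmatrix}\RR_0&\RR_1&\cdots&\RR_k\\ r_0&r_1&\cdots&r_k\end{pmatrix}
=\rank\begin{pmatrix}\RR_0&\RR_1&\cdots&\RR_k\end{pmatrix}
\end{equation}
at every point of $C$. For each $k\ge1$ and $m\ge2$ the statement becomes false if the last block is omitted, even for linear constraints and kinetic Lagrangians.
\end{thm}
\begin{proof}
Equation \eqref{eq:main} is condition $(T_k)$. Every point of $C$ lies on a nonholonomic trajectory, and all these trajectories are analytic. So Theorem~\ref{thm:traj}(c) applies. Optimality is shown in Example~\ref{ex:order}.
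\end{proof}

\begin{remark}[Relation with earlier results]
For a non-invariant Chaplygin system, take horizontal lifts as the $e_i$ and fundamental vector fields as the $\bar e_\alpha$. By \eqref{eq:brackets}, $\B$ and $\RR$ are the maps of \cite{JR} evaluated on the velocity. Parts (a) and (c) of \cite[Thm.~4.8]{JR} become the conditions $f=0$ and $\mu\RR=0$, and the integration by parts behind \eqref{eq:E} proves them for any $C$. Theorem~\ref{thm:traj}(a) extends part (b) of that theorem together with \cite[Lem.~4.10]{JR}. Repeated differentiation of the compatibility condition also underlies \cite{CLMM,LS}. The point of Theorem~\ref{thm:Q1} is that $k$ steps decide \eqref{Q1}, whatever the singularities of the matrices involved.
\end{remark}

\section{Smooth systems}\label{sec:smooth}

One would like to remove analyticity from Theorem~\ref{thm:Q1}. One would also like to explain a positive answer to \eqref{Q1} by a single object defined on $C$. We now find the coranks in which this can be done.

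Let $C=D$ be a distribution, and put $D^1=D$ and $D^{j+1}=D^j+[D,D^j]$. We assume that $D$ is \emph{equiregular} (each $D^j$ has constant rank) and bracket-generating. A \emph{multiplier field} is a map $\mu:D\to\Ann D$ covering the identity of $Q$ such that $\mu\circ\gamma$ is a multiplier for every nonholonomic trajectory $\gamma$.

\paragraph{Corank at most two.}

\begin{thm}\label{thm:two}
Let $D$ be as above with $k\le2$, and let $L$ be smooth and regular. The following are equivalent:
\begin{enumerate}[(a)]
\item all nonholonomic trajectories are vakonomic;
\item $(T_k)$ holds at every point of $D$;
\item there is a smooth multiplier field.
\end{enumerate}
The field in (c) is unique, and it is zero if $D^2=\T Q$. If $L=\frac12g(v,v)-U(q)$ for a Riemannian metric $g$, then the field is linear on the fibres, and (a)--(c) are equivalent to:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
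\item there is a Riemannian metric $g'$ with $g'|_D=g|_D$ such that all nonholonomic trajectories of $L$ are unconstrained trajectories of $L'=\frac12g'(v,v)-U(q)$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:traj} gives (c)$\Rightarrow$(a)$\Rightarrow$(b). Assume (b). It suffices to prove existence and uniqueness of the field locally on $Q$. By \eqref{eq:brackets}, the rows of $\RR$ at $v\in D_q$ are $A_\alpha v$, where $A_\alpha:D_q\to D_q^*$ are skew-symmetric maps. A non-zero skew-symmetric map has rank at least two.

\emph{Case $D^2=\T Q$.} The maps $A_\alpha$ are linearly independent. We claim that $\RR$ has rank $k$ at some point of $D_q$, and hence on a dense subset of $D_q$. This is clear for $k=1$. Let $k=2$ and suppose that $A_1v\wedge A_2v=0$ for all $v$. Then $A_2v=c(v)A_1v$ whenever $A_1v\ne0$. If $A_1v$ and $A_1v'$ are independent, then considering $v+v'$ gives $c(v)=c(v')$. For fixed $v$ such vectors $v'$ are dense, so $A_2=c(v)A_1$, a contradiction.

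Where $\RR$ has rank $k$, condition $(T_1)$ gives first $p=0$ and then $r_1=f\RR=0$, so $f=0$. By density $f\equiv0$, and $\mu=0$ is a multiplier field. It is the only smooth one, since $\mu\RR=0$ forces $\mu=0$ on a dense set.

\emph{Case $k=2$ and $\rank D^2=m+1$.} Choose the frame so that the $e_i$ and $\bar e_1$ span $D^2$. Then $A_2=0$ and $A_1\neq0$ everywhere. Since $D^3=\T Q$, the function $\theta=\B^2_1$ is a non-zero linear form on each fibre of $D$. Equation \eqref{eq:ode} with $\mu_0=1$ reads
\begin{equation}\label{eq:two}
\dot\mu_1=\mu_1\B^1_1+\mu_2\theta+f_1,\qquad \dot\mu_2=\mu_1\B^1_2+\mu_2\B^2_2+f_2.
\end{equation}
Let $A_1v\neq0$, and follow the trajectory with $\gamma(0)=v$. By $(T_2)$, system \eqref{eq:two} has a solution with $\mu_1=O(t^3)$. For this solution
\begin{equation}\label{eq:O2}
\mu_2\theta+f_1=O(t^2).
\end{equation}
In particular, $f_1(v)=0$ if $\theta(v)=0$. As $\ker A_1$ has codimension at least two, the vectors with $A_1v\ne0$ are dense in the hyperplane $\ker\theta$. Thus $f_1$ vanishes on the regular hypersurface $\{\theta=0\}$, and $\nu=-f_1/\theta$ extends smoothly to $D$.

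If $A_1v\neq0$ and $\theta(v)\ne0$, then \eqref{eq:O2} gives $\mu_2-\nu\circ\gamma=O(t^2)$. The second equation of \eqref{eq:two} at $t=0$ now yields $X\nu=\nu\B^2_2+f_2$ at $v$. By density this identity holds everywhere. So $(0,\nu)$ solves \eqref{eq:two} along every trajectory and annihilates $\RR$, which proves (c). Any smooth multiplier field has $\mu_1=0$ by density, and then $\mu_2=\nu$ by \eqref{eq:two}.

\emph{Mechanical Lagrangians.} Here $f$ is an even polynomial of degree at most two on each fibre, so $\nu$ is linear. Thus $\mu$ is linear in both cases. For $v\in D$ and $v'\in D^\perp$ put
$$g'(v+v',v+v')=g(v,v)+2\langle\mu(v),v'\rangle+(1+\|\mu\|^2)\,g(v',v'),$$
where $\|\mu\|$ is the Hilbert--Schmidt norm. This form is positive definite. Along a nonholonomic trajectory $\EE_{L'}=\EE(1,\mu\circ\gamma)=0$, which proves (d). Conversely, an admissible unconstrained trajectory of $L'$ is vakonomic for $L'$. It is then vakonomic for $L$, because $L$ and $L'$ agree on $D$.
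\end{proof}

For contact distributions on $3$-manifolds this recovers the statement in \cite[Rem.~6.4]{JR}. For $U=0$, condition (d) is the geodesic extension problem of \cite{BM}.

\paragraph{Corank three.}
The bound on $k$ cannot be raised. The following theorem is proved in Examples~\ref{ex:pole} and~\ref{ex:nonlocal}.

\begin{thm}\label{thm:three}
Each of the following occurs for a kinetic Lagrangian on a $5$-manifold $Q$, with $D$, $D^2$, $D^3$ of constant ranks $2$, $3$, $5$.
\begin{enumerate}[(a)]
\item The system is analytic and all nonholonomic trajectories are vakonomic, but there is no locally bounded multiplier field, and no metric $g'$ as in Theorem~\ref{thm:two}(d).
\item The system is smooth, and $Q$ is the union of two open sets in each of which all nonholonomic trajectories are vakonomic. Yet some nonholonomic trajectory in $Q$ is not vakonomic.
\end{enumerate}
\end{thm}

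\section{Generic systems}\label{sec:generic}

We give spaces of functions and metrics the Whitney $C^\infty$ topology, in which residual sets are dense. For a distribution $D$, let $\Lie_qD\subset\T_qQ$ be spanned by the values of its sections and of all their iterated brackets.

For a regular Lagrangian, call $v\in C$ \emph{separating} if $(\mu_0,p)=(0,0)$ is the only solution of \eqref{eq:test} at $v$ with $N=\infty$. On a nonholonomic arc through a separating point, the equation $\EE(\mu_0,\mu)=0$ has only the zero solution. Such an arc is neither a normal extremal ($\mu_0\ne0$) nor an abnormal one ($\mu_0=0$).

\begin{thm}\label{thm:gen}
Let $L$ be regular. There is a residual set of $U\in C^\infty(Q)$ for which the following holds, with $\gamma$ denoting any nonholonomic trajectory of $L-U$ whose base curve is non-constant.
\begin{enumerate}[(a)]
\item $\gamma$ is vakonomic if and only if $\RR\equiv0$ along $\gamma$.
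\item If $C=D$ is any distribution, then $\gamma$ is vakonomic if and only if $\Lie_{q(t)}D=D_{q(t)}$ for all $t$.
\item If $D$ is bracket-generating, then every non-zero $v\in D$ is separating.
\end{enumerate}
\end{thm}

The conditions in (a) and (b) do not involve the Lagrangian. They imply that every nonholonomic variation along $\gamma$ is tangent to $C$. Thus a generic potential leaves only those common trajectories that are forced by the constraint itself.

\paragraph{Potentials as controls.}
If $\dot q(0)\neq0$, then every covector field $\alpha(t)$ along $q(t)$ has the form
\begin{equation}\label{eq:force}
\alpha(t)=\dd W(q(t))\quad\text{for small $t$, with }W\in C^\infty(Q).
\end{equation}
Indeed, in coordinates in which $q(t)=(t,0,\dots,0)$, take $W=\int_0^{q^1}\alpha_1(s)\dd s+\sum_{i\ge2}\alpha_i(q^1)q^i$ and cut it off.

Let $\pi:E\to Q$ be a smooth map. Suppose that to each $U$ we assign a vector field $V_U$ and a function $\psi_U$ on $E$, whose values at $x$ are fixed smooth functions of $x$ and $\dd U(\pi(x))$. Let $y_{U,x}(t)$ be the value of $\psi_U$ along the integral curve of $V_U$ starting at $x$. The \emph{responses} at $(U,x)$ are the germs at $t=0$ of the functions
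$$\frac{\pa}{\pa\eps}\Big|_{\eps=0}y_{U+\eps W,x}(t),\qquad W\in C^\infty(Q).$$

\begin{lem}\label{lem:jets}
For a residual set of $U$ the following holds at every $x\in E$. If $y_{U,x}$ is flat at $0$, then the Taylor series of the responses at $(U,x)$ span a finite-dimensional space.
\end{lem}
\begin{proof}
Let $E_s$ be the pull-back to $E$ of the bundle of $s$-jets of functions on $Q$. For $j<s$ we have $y_{U,x}^{(j)}(0)=\Theta_j(x,j^sU(\pi(x)))$, where $\Theta_j$ is a smooth function on $E_s$. Put $d=\dim E+1$. For $j_1<\dots<j_d<s$, let $S\subset E_s$ be the set where $\Theta_{j_1},\dots,\Theta_{j_d}$ vanish and have independent differentials. It is a submanifold of codimension $d$, and there are countably many such sets.

The Taylor coefficients of the responses are, up to factorials, the derivatives of the $\Theta_j$ in the jet variables. So if the conclusion fails at $(U,x)$, then $(x,j^sU(\pi(x)))$ lies in one of the sets $S$. Cover each $S$ by countably many compact subsets $S'$, each lying over a chart $O\subset Q$. The set of those $U$ with $(x,j^sU(\pi(x)))\notin S'$ for all $x$ is open. It remains to show that it is dense.

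Fix $U$, and let $\mathcal P$ be the space of polynomials of degree at most $s$ in the chart. The map
$$\pi^{-1}(O)\times\mathcal P\to E_s|_{\pi^{-1}(O)},\qquad(x,P)\mapsto\big(x,j^s(U+P)(\pi(x))\big)$$
is a diffeomorphism. The preimage of $S$ has dimension $\dim\mathcal P-1$, so its projection to $\mathcal P$ has measure zero. Take $P$ arbitrarily small outside this projection. Let $\chi$ be a fixed function with compact support in $O$, equal to $1$ near the projection of $S'$. Then $U+\chi P$ avoids $S'$.
\end{proof}

\paragraph{The comparison problem for a generic potential.}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $X_U$ be the nonholonomic vector field of $L-U$. We apply Lemma~\ref{lem:jets} countably many times, and take $U$ in the intersection of the resulting residual sets.

\medskip\noindent\emph{Step 1. If $v\in C$ is a non-zero vector and $(T_\infty)$ holds at $v$, then $\RR_j(v)=0$ for all $j$.}

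Cover $C$ by countably many open sets $C_0$ carrying a frame. Take $E=C_0\times\R^k$, with the vector field given by $\dot\gamma=X_U(\gamma)$ and $\dot\mu=\mu\B+f$. For $\psi_U$ take, in turn, each entry $(\mu\RR)_i$.

By $(T_\infty)$ there is a solution $\mu$ along the trajectory $\gamma$ starting at $v$ such that $\mu\RR$ is flat at $0$. Suppose that $\RR$ is not flat at $0$. Choose a constant row $c$ and an index $i$ such that $(c\RR)_i$ is not flat. For $j\ge1$ put $\zeta=t^jc$. Use \eqref{eq:force} to find $W$ whose differential along $q(t)$ is the section $\alpha=\zeta\B-\dot\zeta$ of $\Ann\Delta$.

Since $\alpha$ annihilates $\Delta$, the curve $\gamma$ remains a nonholonomic trajectory for the potential $U+\eps W$ near $t=0$. Hence $\B$ and $\RR$ do not change along it, while $f$ becomes $f-\eps\alpha$. The solution $\mu$ becomes $\mu+\eps\zeta$, so the response is $t^j(c\RR)_i$. These responses have distinct finite orders of vanishing, contradicting Lemma~\ref{lem:jets}. Thus $\RR$ is flat at $0$, and the claim follows from \eqref{eq:rec}.

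\medskip\noindent\emph{Step 2. Let $C=D$ and $0\ne v\in D_q$. If $p\in\Ann D_q$ satisfies $p\RR_j(v)=0$ for all $j$, then $p$ annihilates $\Lie_qD$.}

Cover $Q$ by countably many open sets $O$ carrying a frame $e_i,\bar e_\alpha$. For a vector field $Z$ put $h_Z(\lambda)=\langle\lambda,Z\rangle$ on $\T^*O$. Let $\vec e_i$ be the cotangent lift of $e_i$, so that $\vec e_i(h_Z)=h_{[e_i,Z]}$. On $E=\T^*O\times\R^m$ consider the system
\begin{equation}\label{eq:ext}
\dot\lambda=u^i\vec e_i(\lambda),\qquad \dot u^i=\Gamma^i(q,u)-G^{ij}(q,u)\,e_j(U).
\end{equation}
The second equation is the nonholonomic equation of $L-U$, and $(G^{ij})$ is the inverse of the Hessian of $L$ on $D$. For $\psi_U$ take each function $h_Z$, where $Z$ runs through the $e_i$ and their iterated brackets.

We claim that, along a solution with $u(0)\neq0$,
\begin{equation}\label{eq:ind}
h_Z(\lambda(t))\text{ is flat at }0\quad\Longrightarrow\quad h_{[e_i,Z]}(\lambda(t))\text{ is flat at $0$ for all }i.
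\end{equation}
First, every germ $\eta(t)\in\R^m$ with $\eta(0)=0$ is the first-order change $\delta u$ caused by some $W$. To see this, put $\delta u=\eta$ in the linearization of the first equation of \eqref{eq:ext}, and solve it with $\delta\lambda(0)=0$. The linearization of the second equation then prescribes $e_j(W)$ along $q(t)$, and \eqref{eq:force} provides $W$.

By variation of constants, the corresponding response of $h_Z$ is
$$\int_0^tH_i(t,s)\eta^i(s)\,\dd s,\qquad H_i(t,s)=\big\langle\dd h_Z(\lambda(t)),\Pi(t,s)\,\vec e_i(\lambda(s))\big\rangle,$$
where $\Pi(t,s)$ is the linearized flow of $u^i(t)\vec e_i$ from time $s$ to time $t$. In particular, $H_i(t,t)=h_{[e_i,Z]}(\lambda(t))$. Suppose that this function is not flat for some $i$. Then the Taylor series of $H_i$ at $(0,0)$ has a lowest non-zero homogeneous part $H^0$, of some degree $l$. For $\eta^i=t^j$ with $j\ge1$, the other components being zero, the response is
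$$c_jt^{j+l+1}+O(t^{j+l+2}),\qquad c_j=\int_0^1H^0(1,\sigma)\sigma^j\dd\sigma.$$
If $c_j$ vanished for all $j\ge j_0$, we would get $\int_0^1\sigma^{j_0}H^0(1,\sigma)^2\dd\sigma=0$, which is impossible. So the responses have infinitely many different orders of vanishing. By Lemma~\ref{lem:jets}, $h_Z(\lambda(t))$ is not flat. This proves \eqref{eq:ind}.

Now let $p$ be as in the statement of this step. Along the trajectory starting at $v$, let $\lambda$ solve \eqref{eq:ext} and let $\mu$ solve $\dot\mu=\mu\B$, both with initial value $p$. Then $\mu\RR$ is flat at $0$. The equation for $\lambda$ is the linear system
$$\frac{\dd}{\dd t}\langle\lambda,Z\rangle=u^i\langle\lambda,[e_i,Z]\rangle,\qquad Z\in\{e_j,\bar e_\beta\}.$$
By \eqref{eq:brackets}, the covector $\mu_\alpha\omega^\alpha$ satisfies it exactly for $Z=\bar e_\beta$, and up to the flat error $(\mu\RR)_j$ for $Z=e_j$. Hence $\lambda$ and $\mu_\alpha\omega^\alpha$ have the same Taylor series, so all $h_{e_j}(\lambda(t))$ are flat at $0$. By \eqref{eq:ind} and induction, $p$ annihilates every bracket $[e_{i_1},[e_{i_2},\dots]]$ at $q$. Together with $D_q$, these span $\Lie_qD$.

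\medskip\noindent\emph{Step 3. Conclusion.}

The times at which $\dot q\ne0$ are dense in $I$. Otherwise $\gamma$ would meet a zero of $X_U$ and be constant.

If $\gamma$ is vakonomic, then $\RR\equiv0$ by Theorem~\ref{thm:traj}(b) and Step 1. If $\RR\equiv0$, then $\mu_*$ is a multiplier. This proves (a).

For $C=D$, if $\RR\equiv0$, then Step 2 gives $\Lie_{q(t)}D=D_{q(t)}$ at a dense set of times. This condition is closed, so it holds at all times. The converse follows from \eqref{eq:brackets}. This proves (b).

For (c), let $(\mu_0,p)$ solve \eqref{eq:test} at $v\ne0$ with $N=\infty$. If $\mu_0\neq0$, then all $\RR_j(v)$ vanish by Step 1. Step 2 then gives $\Ann D_q=0$, contrary to $k\ge1$. So $\mu_0=0$, and Step 2 gives $p=0$.
\end{proof}

\paragraph{Straightest and shortest curves.}
The \emph{nonholonomic geodesics} of a metric $g$ are the nonholonomic trajectories of $\frac12g(v,v)$. They have constant speed.

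\begin{thm}\label{thm:riem}
Let $D\ne\T Q$ be any bracket-generating distribution. Every conformal class of Riemannian metrics on $Q$ contains a residual set of metrics with the following property. No non-constant arc of a nonholonomic geodesic is a normal or abnormal sub-Riemannian extremal, and so none minimizes length among horizontal curves with the same end-points.

If $Q$ is compact, this holds on an open set of metrics which is dense in every conformal class.
\end{thm}
\begin{proof}
Let $\mathcal S$ be the set of metrics for which all non-zero $v\in D$ are separating. By the Pontryagin maximum principle, a length minimizer of constant speed is a normal or an abnormal extremal \cite[Ch.~5]{Mo}. So the metrics in $\mathcal S$ have the stated property. Rescaling time shows that, for a kinetic Lagrangian, a positive multiple of a separating vector is separating.

Fix $g$. Its conformal class is parametrized by the open set of negative functions $U$, through $g_U=-2Ug$. We use the Maupertuis--Jacobi principle (see \cite{AMM} for its nonholonomic form). Let $q(\tau)$ be an admissible curve of unit speed for $g_U$, and define $t$ by $\dd\tau=-2U\dd t$. Then $g(\dot q,\dot q)=-2U$, and substitution gives
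$$\EE_{\frac12g_U}\,\dd\tau=\Big(-\dd U+\tfrac12\,\pa_qg(\dot q,\dot q)-\frac{\dd}{\dd t}(g\dot q)\Big)\dd t=\EE_{\frac12g-U}\,\dd t.$$
The multiplier term $-(\dot\mu_\alpha\omega^\alpha+\mu_\alpha\,\iota_{\dot q}\dd\omega^\alpha)\,\dd t$ is invariant under reparametrization. Hence unit-speed nonholonomic geodesics of $g_U$ become nonholonomic trajectories of $\frac12g-U$, and flatness of $\EE(\mu_0,\mu)$ at a point is preserved. By Theorem~\ref{thm:gen}(c), $g_U\in\mathcal S$ for a residual set of negative $U$.

A vector is separating exactly when, for some finite $N$, the matrix of \eqref{eq:test} has rank $k+1$. This is an open condition on the vector and on a finite jet of the metric. If $Q$ is compact, it need only be checked on a fixed compact sphere bundle in $D$. So $\mathcal S$ is open.
\end{proof}

\section{Examples}\label{sec:ex}

\paragraph{A family of systems over the half-plane.}
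We use the familiar description of vakonomic trajectories as motions in a magnetic field \cite{Mo}. Let $w=(w_1,\dots,w_k)$ be a nowhere vanishing map from the half-plane $\{y>0\}\subset\R^2$ to $\R^k$. On $Q=\{y>0\}\times\R^k\ni(x,y,z)$, let $D$ be the common kernel of the forms
$$\omega^\alpha=\dd z^\alpha-\Big(\int_0^xw_\alpha(x',y)\,\dd x'\Big)\frac{\dd y}{y^2},\qquad \dd\omega^\alpha=-w_\alpha\frac{\dd x\wedge\dd y}{y^2}.$$
The horizontal lifts of $\pa_x$ and $\pa_y$ have bracket $y^{-2}w_\alpha\pa_{z^\alpha}$. Hence $D^{j+2}/D$ is spanned by the partial derivatives of $w$ of order at most $j$.

The functions $a_1=\dot x/y$, $a_2=\dot y/y$ and $\Phi^\alpha=\omega^\alpha(\dot q)$ are linear coordinates on the fibres of $\T Q$. Put $\sigma=w/|w|^2$ and take the positive definite kinetic Lagrangian
$$L=\tfrac12\left[(a_1+\sigma\cdot\Phi)^2+a_2^2+|\Phi|^2\right].$$
The system is analytic if $w$ is. Up to terms quadratic in $\Phi$, we have $L=\frac12(a_1^2+a_2^2)+a_1\sigma\cdot\Phi$. Put $P=\mu+a_1\sigma$. Along an admissible path, the Euler--Lagrange expression of $L+\mu(t)\Phi$ is therefore
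\begin{equation}\label{eq:model}
-\dot P_\alpha\omega^\alpha-\frac{\dot a_1\dd x+\dot a_2\dd y}{y}+(P\cdot w-a_1)\,\frac{a_1\dd y-a_2\dd x}{y}.
\end{equation}
For $\mu=0$ the last term vanishes, so the nonholonomic equations are $\dot a_1=\dot a_2=0$. The non-constant nonholonomic trajectories thus project to straight segments, and every segment in the half-plane occurs. By \eqref{eq:model}, the multipliers of such a trajectory correspond to the \emph{constant} vectors $P$ with
\begin{equation}\label{eq:line}
P\cdot w=a_1\quad\text{along the segment.}
\end{equation}
Condition $(T_N)$ holds at a point if and only if \eqref{eq:line} can be satisfied there at the level of $N$-jets. Trajectories with $a_1=0$, including the constant ones, are vakonomic with $P=0$.

\begin{example}[The order of the test]\label{ex:order}
Let $w=(e^x,e^{2x},\dots,e^{kx})$. If $a_1\neq0$, then $x$ is a parameter along the trajectory. The Wronskian of $e^x,\dots,e^{kx}$ never vanishes, so $(T_{k-1})$ holds. Neither does the Wronskian of $1,e^x,\dots,e^{kx}$, so $(T_k)$ fails. Taking the product with a free particle in $\R^{m-2}$ gives any rank $m\ge2$.
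\end{example}

\begin{conclusion}
Condition $(T_{k-1})$ holds on all of $D$, but no nonholonomic trajectory with $\dot x\ne0$ is vakonomic. This completes the proof of Theorem~\ref{thm:Q1}.
\end{conclusion}

\begin{example}[Unbounded multipliers]\label{ex:pole}
Let $k=3$ and
\begin{equation}\label{eq:w}
w=\big(x,\ y,\ \beta(x/y)\big),
\end{equation}
where $\beta$ is any positive smooth function. By Euler's identity, $\det(w,w_x,w_y)=\beta(x/y)\neq0$. So $D$, $D^2$, $D^3$ have ranks $2$, $3$, $5$. On a line missing the origin, the constant $1$ is a linear combination of $x$ and $y$. On a line through the origin, $\beta(x/y)$ is a non-zero constant. Thus \eqref{eq:line} is always solvable.

Now take $\beta=\exp$, and consider the trajectory with $a_1=a_2=1$ starting at $(x,y,z)=(1+\eps,1,0)$. It runs over the line $x=y+\eps$. For $\eps\neq0$, the functions $y+\eps$, $y$ and $e^{1+\eps/y}$ are linearly independent on every interval. So the only solution of \eqref{eq:line} is $P=(1/\eps,-1/\eps,0)$. As $\eps\to0$ the initial states converge, while the multipliers $\mu=P-\sigma$ are unbounded.

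A metric $g'$ as in Theorem~\ref{thm:two}(d) would give the smooth multiplier field $v\mapsto(g'-g)(v,\cdot)$. Hence there is no such metric.
\end{example}

\begin{conclusion}
This analytic system answers \eqref{Q1} positively but has no locally bounded multiplier field. This proves Theorem~\ref{thm:three}(a).
\end{conclusion}

\begin{example}[Failure of locality]\label{ex:nonlocal}
We glue two systems of the previous kind across a strip in which multipliers are not unique. A related loss of uniqueness, produced by a non-analytic magnetic field, underlies the branching geodesics of \cite{MR}.

Let $\beta(s)=1$ for $s\le0$ and $\beta(s)=1+e^{-1/s}$ for $s>0$. Put
$$w_1=y,\qquad w_2=x-1+2\beta\Big(\frac{x-1}{y}\Big),\qquad w_3=x+1-2\beta\Big(-\frac{x+1}{y}\Big).$$
On $\{x>-1\}$ we have $w_3=x-1$, so the $w_\alpha$ span the same space as $x-1$, $y$ and $\beta((x-1)/y)$. On $\{x<1\}$ we have $w_2=x+1$, so they span the same space as $x+1$, $y$ and $\beta(-(x+1)/y)$. Both triples are translates of triples of the form \eqref{eq:w}. Hence the ranks are $2$, $3$, $5$ everywhere, and every nonholonomic trajectory contained in one of these two open sets is vakonomic.

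Consider a trajectory with $a_1=a_2=1$ over the segment $y=x+3$, $-2\le x\le2$. Suppose that $P$ solves \eqref{eq:line}. For $|x|\le1$ this equation reads
\begin{equation}\label{eq:aff}
P_1(x+3)+P_2(x+1)+P_3(x-1)=1.
\end{equation}
Being affine, \eqref{eq:aff} then holds for all $x$. Subtracting it from \eqref{eq:line} at $x=2$ gives $P_2=0$, and doing so at $x=-2$ gives $P_3=0$. What remains is $P_1(x+3)\equiv1$, which is impossible.
\end{example}

\begin{conclusion}
The answer to \eqref{Q1} is positive near every point of $Q$, and $(T_\infty)$ holds on all of $D$. Yet the answer on $Q$ is negative. This proves Theorem~\ref{thm:three}(b).
\end{conclusion}

\section*{Conclusions}

For regular analytic systems with $k$ constraints, \eqref{Q1} is decided by $k$ differentiations and a comparison of two ranks, and fewer differentiations do not suffice. For smooth equiregular bracket-generating distributions the same test works in corank at most two. Already in corank three the question is not local, so a criterion for all smooth systems must involve whole trajectories, as Theorem~\ref{thm:traj}(a) does. Finally, under any proper bracket-generating constraint, a generic potential or conformal factor leaves the two dynamics without a single non-constant arc in common.

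\end{document}
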